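\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, linkcolor=blue]{hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{A short proof of the Lindeberg theorem for Gibbs-Markov dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denker, Senti and Zhang proved a central limit theorem under Lindeberg's condition for sums $\sum_j F_{n,j}\circ T^{\tau_{n,j}}$ over a Gibbs-Markov map $T$. We derive it from one inequality, which bounds the difference between the characteristic function of such a sum and the product of the characteristic functions of its terms by a small multiple of $t^2$. Letting $t\to0$ identifies the variance, and fixing $t$ gives the limit law. The argument needs no gaps between the blocks of the array. For this reason it also yields the central limit theorem of the same authors for arrays of Birkhoff sums, without perturbation theory.
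\end{abstract}

\section{Introduction}
Lindeberg's theorem \cite{Lindeberg1922} gives the central limit theorem (CLT) for arrays of independent random variables under a condition on their truncated second moments. It has been extended to dependent arrays in many ways, for instance by Utev \cite{Utev1990} under $\varphi$-mixing and by Neumann \cite{Neumann2013} under covariance conditions. In dynamics, CLTs for time-dependent sums have been obtained by martingale approximation \cite{ConzeRaugi2007} and by Stein's method \cite{LeppanenStenlund2020}, among other techniques. Denker, Senti and Zhang \cite[Theorem 5.3]{DSZ} proved a Lindeberg theorem for dynamical arrays over Gibbs-Markov maps, in which the observables may depend on the whole orbit and their norms may be unbounded along the array. Related theorems for measures on periodic orbits appear in \cite{DSZperiodic, ThompsonWang2021}.

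The proof in \cite{DSZ}, the only one known to us, has two parts. The first expands the variance of a row and estimates all its covariances. The second replaces the blocks one at a time by Gaussian variables. This produces four groups of Taylor terms, two of which require H\"older bounds for conditional expectations of functions of the mixed sums. In the present note both parts are replaced by Proposition \ref{prop:main}, whose proof is a one-step recursion. Its error term is proportional to $t^2$ for all real $t$, so the variance formula can be read off at $t=0$. What is left is the textbook computation for independent summands.

The ingredients have a long history. Telescoping a characteristic function along blocks is classical for mixing sequences \cite{IbragimovLinnik1971}; see \cite{BardetEtAl2008} for its use in a Lindeberg theorem. The form of Proposition \ref{prop:main} is modeled on Newman's inequality for associated random variables \cite{Newman1980}. Expressing characteristic functions through transfer operators is the starting point of the spectral method, as in \cite{RousseauEgele1983}. Combining the Doeblin-Fortet inequality with the spectral gap, as we do in \eqref{eq:key}, is taken from \cite[Lemma 5.6]{DSZ}. There the spectral gap is applied during the whole spacing between two blocks. Here it is applied for a fixed number of steps, just enough to make the recursion contract. The only facts used without proof are the spectral gap itself \cite{AaronsonDenker2001}, which is already needed to state the theorem, and L\'evy's continuity theorem.

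Section \ref{sec:GM} fixes the notation. Section \ref{sec:transfer} contains two standard estimates, with proofs, and the inequality for characteristic functions. In Section \ref{sec:lindeberg} we prove the theorem of Denker, Senti and Zhang (Theorem \ref{thm:DSZ}) by way of a version with weaker hypotheses (Theorem \ref{thm:general}). Section \ref{sec:birkhoff} is an application: the other main result of \cite{DSZ}, proved there by expanding a perturbed transfer operator, is a special case of this version.

\section{Gibbs-Markov systems}\label{sec:GM}
The setting is that of \cite{AaronsonDenker2001, DSZ}. Let $T$ preserve the measure of a standard probability space $(\Omega,\mathcal B,\mu)$, and let $\alpha$ be a countable measurable partition. Null sets are ignored throughout, and integrals are taken with respect to $\mu$. Write $\alpha_p=\bigvee_{q=0}^{p-1}T^{-q}\alpha$, and let $s(x,y)$ be the least $p\ges1$ such that $x$ and $y$ lie in different atoms of $\alpha_p$. Given $r\in(0,1)$, put $r(x,y)=r^{s(x,y)}$.

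\begin{definition}
The system $(\Omega,\mu,T,\alpha)$ is Gibbs-Markov, with constants $r\in(0,1)$ and $M>0$, if the following hold.
\begin{enumerate}
\item The partitions $\alpha_p$, $p\ges1$, generate $\mathcal B$.
\item Each $a\in\alpha$ is mapped by $T$ bijectively, and nonsingularly in both directions, onto a union of atoms of $\alpha$.
\item $\kappa:=\inf_{a\in\alpha}\mu(Ta)>0$.
\item For $p\ges1$ and $Z\in\alpha_p$, the Radon-Nikodym derivative $v_Z'$ of the inverse branch $v_Z:T^pZ\to Z$ satisfies
\begin{equation}\label{eq:distort}
|v_Z'(x)-v_Z'(y)|\les M\,v_Z'(y)\,r(x,y),\qquad x,y\in T^pZ.
\end{equation}
\end{enumerate}
It is mixing if for all $a,b\in\alpha$ one has $b\subset T^pa$ for all large $p$.
\end{definition}

From here on a mixing Gibbs-Markov system is fixed. Let $\beta$ be the partition with $\sigma(\beta)=\sigma(T\alpha)$; its atoms are unions of atoms of $\alpha$. For $f:\Omega\to\mathbb C$ set
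$$Df=\sup_{b\in\beta}\ \sup_{x,y\in b,\ x\ne y}\frac{|f(x)-f(y)|}{r(x,y)},\qquad \|f\|=\|f\|_\infty+Df,$$
and let $L$ be the Banach space of functions with $\|f\|<\infty$. The operator norm on $L$ is also written $\|\cdot\|$. A function is centered if its integral vanishes. Since $|e^{ix}-e^{iy}|\les|x-y|$ for real $x,y$, we have
\begin{equation}\label{eq:product}
D(e^{itY}u)\les |t|\,DY+Du\qquad\text{if $t$ and $Y$ are real and } |u|\les1 .
\end{equation}

\section{Transfer operator and characteristic functions}\label{sec:transfer}
The transfer operator $\cL$ of $T$ acts on $L^1(\mu)$, and its powers are
\begin{equation}\label{eq:L}
\cL^pf=\sum_{Z\in\alpha_p}{\bf 1}_{T^pZ}\cdot v_Z'\cdot f\circ v_Z .
\end{equation}
It is positive, preserves integrals, and satisfies
$$\cL{\bf 1}={\bf 1},\qquad \cL^p(f\cdot h\circ T^p)=h\cdot\cL^pf\quad\text{for bounded } h.$$
The spectral gap theorem \cite[Theorem 1.6]{AaronsonDenker2001} states that on $L$
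$$\cL=P+N,\qquad Pf=\int f,\qquad PN=NP=0,$$
where the spectral radius $\rho$ of $N$ is less than $1$. In particular $N^p=\cL^p-P$ for $p\ges1$, $N$ annihilates constants, and $\|N^p\|\to0$ exponentially fast.

The next two estimates are well known; the second is the Doeblin-Fortet inequality.

\begin{lemma}\label{lem:standard}
There is a constant $C$ such that for all $f\in L$
\begin{align}
\|f\circ T^p\|&\les 3r^{-p-1}\|f\|, && p\ges0,\label{eq:comp}\\
\|\cL^pf\|&\les C(\|f\|_1+r^pDf), && p\ges1.\label{eq:DF}
\end{align}
\end{lemma}

\begin{proof}
If $s(x,y)\les p+1$, then $r(x,y)\ges r^{p+1}$. Otherwise $T^px$ and $T^py$ lie in one atom of $\alpha$ and $r(T^px,T^py)=r^{-p}r(x,y)$. Hence $D(f\circ T^p)\les\max\{2r^{-p-1}\|f\|_\infty,\,r^{-p}Df\}$, which gives \eqref{eq:comp}.

Let $Z\in\alpha_p$. The set $T^pZ\in T\alpha$ is a union of atoms of $\beta$ and has measure at least $\kappa$. Integrating $v_Z'(x)\les(1+M)v_Z'(y)$ over $y\in T^pZ$ gives $v_Z'\les B\mu(Z)$, where $B=(1+M)/\kappa$. For $x,y\in T^pZ$ we have $r(v_Zx,v_Zy)=r^pr(x,y)$, so
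$$|f(v_Zx)-f(v_Zy)|\les r^pDf\cdot r(x,y),\qquad |f(v_Zx)|\les\frac1{\mu(Z)}\int_Z|f|+r^pDf .$$
By these bounds and \eqref{eq:distort}, the term of \eqref{eq:L} indexed by $Z$ has norm at most $(M+2)B\big(\int_Z|f|+\mu(Z)r^pDf\big)$. Summing over $Z$ gives \eqref{eq:DF}.
\end{proof}

Put $\epsilon_g=C\|N^g\|$, so that $\epsilon_g\to0$ as $g\to\infty$. Since $N^d=N^g\cL^{d-g}$, inequality \eqref{eq:DF} yields
\begin{equation}\label{eq:key}
\|N^df\|\les\epsilon_g\big(\|f\|_1+r^{d-g}Df\big),\qquad d>g\ges1,\quad f\in L.
\end{equation}

\begin{proposition}\label{prop:main}
Let $g\ges1$ satisfy $\epsilon_g\les\frac12$. Let $Y_1,\dots,Y_k\in L$ be real valued, and let $0\les\tau_1<\dots<\tau_k$ be integers with $d_j:=\tau_{j+1}-\tau_j>g$ for $j<k$. Put $S=\sum_jY_j\circ T^{\tau_j}$. Then for every $t\in\mathbb R$
$$\Big|\int e^{itS}-\prod_{j=1}^k\int e^{itY_j}\Big|\les2\epsilon_g\,t^2\Big(\sum_{j=1}^k\|Y_j\|_1^2+r^{-g}\max_j\|Y_j\|_1\sum_{j<k}r^{d_j}DY_j\Big).$$
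\end{proposition}

\begin{proof}
Write $a_j=\|Y_j\|_1$ and $b_j=r^{d_j-g}DY_j$. Let $S_j$ be the sum of the first $j$ terms of $S$, with $S_0=0$, and define
$$c_j=\int e^{itS_j},\qquad u_j=\cL^{\tau_j}e^{itS_{j-1}},\qquad w_j=u_j-c_{j-1}.$$
Then $|u_j|\les1$, $\int w_j=0$ and $w_1=0$. From $\cL^{\tau_j}e^{itS_j}=e^{itY_j}u_j$ we get
\begin{equation}\label{eq:step}
c_j=\int e^{itY_j}u_j,\qquad u_{j+1}=\cL^{d_j}(e^{itY_j}u_j).
\end{equation}
In particular every $u_j$ belongs to $L$.

By the first identity in \eqref{eq:step},
$$\Big|c_j-c_{j-1}\int e^{itY_j}\Big|=\Big|\int(e^{itY_j}-1)w_j\Big|\les|t|\,a_j\|w_j\|.$$
Since $|\int e^{itY_j}|\les1$ and $c_0=1$, these errors add up to
\begin{equation}\label{eq:telescope}
\Big|c_k-\prod_{j=1}^k\int e^{itY_j}\Big|\les|t|\sum_{j=1}^ka_j\|w_j\|.
\end{equation}

By \eqref{eq:step}, and because $N$ annihilates constants, $w_{j+1}=N^{d_j}f_j$ with
$$f_j=e^{itY_j}u_j-c_{j-1}=(e^{itY_j}-1)u_j+w_j .$$
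The second expression shows $\|f_j\|_1\les|t|a_j+\|w_j\|_\infty$. The first, with \eqref{eq:product}, shows $Df_j\les|t|DY_j+Dw_j$. So \eqref{eq:key} gives the recursion
$$\|w_{j+1}\|\les\epsilon_g\big(\|w_j\|+|t|(a_j+b_j)\big).$$
Hence $\|w_j\|\les|t|\sum_{p=1}^{j-1}\epsilon_g^p(a_{j-p}+b_{j-p})$, and the right side of \eqref{eq:telescope} is at most
$$t^2\sum_{p\ges1}\epsilon_g^p\sum_{p<j\les k}a_j(a_{j-p}+b_{j-p})\les2\epsilon_gt^2\Big(\sum_{j=1}^ka_j^2+\max_ja_j\sum_{j<k}b_j\Big),$$
where we used the Cauchy-Schwarz inequality for $\sum_ja_ja_{j-p}$.
\end{proof}

\section{The Lindeberg CLT for dynamical arrays}\label{sec:lindeberg}
\begin{definition}[{\cite[Definition 5.1]{DSZ}}]
The $n$-th row of a dynamical array consists of $k_n$ real valued blocks
$$F_{n,j}=\sum_{q=1}^{l_{n,j}}f_{n,j,q}\circ T^{q-1},\qquad 1\les j\les k_n,$$
together with integer initial times $\tau_{n,j}\ges0$ such that $\tau_{n,j}+l_{n,j}\les\tau_{n,j+1}$. Its minimal spacing is $m_n=\min_{j<k_n}(\tau_{n,j+1}-\tau_{n,j}-l_{n,j})$.
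\end{definition}

We use the notation
$$W_n=\sum_{j=1}^{k_n}F_{n,j}\circ T^{\tau_{n,j}},\qquad s_n^2=\Var W_n,\qquad d_{n,j}=\tau_{n,j+1}-\tau_{n,j}.$$
The Lindeberg condition is
\begin{equation}\label{eq:lindeberg}
\Lambda_n(\eta):=\frac1{s_n^2}\sum_{j=1}^{k_n}\int F_{n,j}^2\,{\bf 1}_{\{|F_{n,j}|\ges\eta s_n\}}\xrightarrow{n\to\infty}0\qquad\text{for all }\eta>0.
\end{equation}
As $\|F_{n,j}\|_2^2/s_n^2\les\eta^2+\Lambda_n(\eta)$, it implies
\begin{equation}\label{eq:negligible}
\delta_n:=\max_j\|F_{n,j}\|_2/s_n\to0 .
\end{equation}

\begin{theorem}[{Denker, Senti and Zhang \cite[Theorem 5.3]{DSZ}}]\label{thm:DSZ}
Consider a dynamical array in which all $f_{n,j,q}$ are centered elements of $L$. Suppose that
\begin{enumerate}
\item $s_n>0$ for all $n$;
\item $m_n>0$ and $\limsup_n k_n^2\rho^{m_n}<\infty$;
\item $\limsup_n\rho^{m_n}\sum_{j=1}^{k_n}r^{l_{n,j}}\|F_{n,j}\|/s_n<\infty$;
\item the Lindeberg condition \eqref{eq:lindeberg} holds.
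\end{enumerate}
Then $W_n/s_n\Rightarrow\mathcal N(0,1)$.
\end{theorem}

We deduce this from the following statement, which involves neither $\rho$, nor the spacing, nor the form of the blocks.

\begin{theorem}\label{thm:general}
Let $F_{n,j}\in L$ be real valued and centered, let $0\les\tau_{n,1}<\dots<\tau_{n,k_n}$ be integers, and let $s_n>0$. Suppose that \eqref{eq:lindeberg} holds and that
\begin{equation}\label{eq:hyp}
\min_{j<k_n}d_{n,j}\to\infty,\qquad \Delta_n:=\frac{\max_j\|F_{n,j}\|_1}{s_n^2}\sum_{j<k_n}r^{d_{n,j}}DF_{n,j}\to0 .
\end{equation}
Then $W_n/s_n\Rightarrow\mathcal N(0,1)$.
\end{theorem}

\begin{proof}
Put $Y_{n,j}=F_{n,j}/s_n$ and
$$\Phi_n(t)=\int e^{itW_n/s_n},\qquad\Psi_n(t)=\prod_j\int e^{itY_{n,j}},\qquad V_n=\sum_j\|Y_{n,j}\|_2^2 .$$
Fix $g$ with $\epsilon_g\les\frac12$. For all large $n$ we have $\min_jd_{n,j}>g$ and $r^{-g}\Delta_n\les1$, and then Proposition \ref{prop:main} gives
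\begin{equation}\label{eq:compare}
|\Phi_n(t)-\Psi_n(t)|\les2\epsilon_g\,t^2\,(V_n+1)\qquad\text{for all }t\in\mathbb R.
\end{equation}
Keep such an $n$ fixed and let $t\to0$. Since $\Phi_n(t)=1-t^2/2+o(t^2)$ and $\Psi_n(t)=1-V_nt^2/2+o(t^2)$, dividing \eqref{eq:compare} by $t^2$ yields
$$|V_n-1|\les4\epsilon_g(V_n+1).$$
As $\epsilon_g$ can be made arbitrarily small, $V_n\to1$. Returning to \eqref{eq:compare}, we conclude for the same reason that $\Phi_n(t)-\Psi_n(t)\to0$ for every $t$.

The rest is the independent case. Apply $|e^{ix}-1-ix+x^2/2|\les\min\{|x|^3,x^2\}$ with $x=tY_{n,j}$, and $|e^{-y}-1+y|\les y^2$ with $y=t^2\|Y_{n,j}\|_2^2/2$. For every $\eta>0$ this gives
\begin{align*}
|\Psi_n(t)-e^{-V_nt^2/2}|&\les\sum_j\Big|\int e^{itY_{n,j}}-e^{-t^2\|Y_{n,j}\|_2^2/2}\Big|\\
&\les\eta|t|^3V_n+t^2\Lambda_n(\eta)+t^4\delta_n^2V_n .
\end{align*}
Let $n\to\infty$ and then $\eta\to0$. By \eqref{eq:lindeberg} and \eqref{eq:negligible}, $\Psi_n(t)\to e^{-t^2/2}$. Hence $\Phi_n(t)\to e^{-t^2/2}$, and L\'evy's continuity theorem applies.
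\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DSZ}]
The blocks are centered, and they lie in $L$ by \eqref{eq:comp}. We verify \eqref{eq:hyp}.

First, $\rho\ges r$. Indeed, by condition 1 there is a centered $h\in L$ with $h\ne0$. Then $h=N^p(h\circ T^p)$ for $p\ges1$, so \eqref{eq:comp} gives $\|N^p\|\ges r^{p+1}/3$, and the claim follows on taking $p$-th roots.

Next, $1=\|W_n/s_n\|_2\les k_n\delta_n$, so $k_n\to\infty$ by \eqref{eq:negligible}. Condition 2 then forces $m_n\to\infty$. Since $d_{n,j}\ges m_n+l_{n,j}$, we obtain $\min_jd_{n,j}\to\infty$ and
\begin{equation}\label{eq:Delta}
\Delta_n\les\frac{\max_j\|F_{n,j}\|_1}{s_n}\cdot\rho^{m_n}\sum_{j=1}^{k_n}r^{l_{n,j}}\frac{\|F_{n,j}\|}{s_n}.
\end{equation}
The first factor is at most $\delta_n\to0$, and the second is bounded by condition 3.
\end{proof}

\begin{remark}
Condition 2 served only to give $m_n\to\infty$. The alternative condition $3'$ of \cite[Remark 5.5]{DSZ} says that the right side of \eqref{eq:Delta} tends to $0$, so that variant is proved as well.
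\end{remark}

\begin{remark}
The proof of \cite[Lemma 5.6]{DSZ} uses $\|N^p\|=O(\rho^p)$. This does not follow from the spectral radius formula alone, as a Jordan block shows. The argument above needs only $\|N^p\|\to0$, and so establishes Theorem \ref{thm:DSZ} with $\rho$ equal to the spectral radius, as stated. The inequality $\rho\ges r$ settles the comparison left open in \cite[Remark 5.2]{DSZ}; for subshifts of finite type it is contained in Pollicott's description of the spectrum \cite{Pollicott1986}.
\end{remark}

\section{Application to arrays of Birkhoff sums}\label{sec:birkhoff}
Theorem \ref{thm:general} allows the blocks to be adjacent, so a Birkhoff sum can be cut into blocks with nothing left over. For a centered real $f\in L$, let $\sigma_f^2=\lim_p\frac1p\|\sum_{q<p}f\circ T^q\|_2^2$ be its asymptotic variance.

\begin{theorem}[{Denker, Senti and Zhang \cite[Theorem 4.1]{DSZ}}]
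Let $f_n\in L$ be real valued and centered, with $\sigma_n:=\sigma_{f_n}>0$, and let $K_n$ be positive integers such that $\|f_n\|^3/(\sqrt{K_n}\,\sigma_n^3)\to0$. Then
$$\frac1{\sqrt{K_n}\,\sigma_n}\sum_{q=0}^{K_n-1}f_n\circ T^q\Rightarrow\mathcal N(0,1).$$
\end{theorem}

\begin{proof}
We suppress the index $n$ and write $h=f_n/\sigma_n$, $A=\|h\|$, $K=K_n$ and $H_d=\sum_{q<d}h\circ T^q$. For $p\ges1$ the correlation $\gamma_p=\int h\cdot h\circ T^p=\int N^ph\cdot h$ is bounded in modulus by $\|N^p\|A^2$. Since $\sum_pp\|N^p\|<\infty$ and $\sigma_h=1$,
\begin{equation}\label{eq:variance}
\|H_d\|_2^2=d-2\sum_{p\ges1}\min\{p,d\}\,\gamma_p=d+O(A^2),
\end{equation}
uniformly in $d$ and $n$. The case $d=1$ shows that $A$ is bounded away from $0$.

By hypothesis $\theta:=(A^3/\sqrt K)^{1/2}\to0$. Choose $d=\lceil A^2/\theta\rceil$. Then
$$d\to\infty,\qquad A^2/d\les\theta,\qquad dA/\sqrt K\sim\theta .$$
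In particular $A^2=o(K)$, and $s_n^2:=\|H_K\|_2^2\sim K$ by \eqref{eq:variance}. Write $H_K=\sum_jF_j\circ T^{(j-1)d}$ with $\lceil K/d\rceil$ blocks $F_j$, all equal to $H_d$ except that the last may be shorter. As $\|F_j\|_\infty\les dA=o(s_n)$, the Lindeberg sum $\Lambda_n(\eta)$ vanishes for large $n$. Moreover $\|F_j\|_1=O(\sqrt d)$ by \eqref{eq:variance}, and $r^dDF_j\les3A/(1-r)$ by \eqref{eq:comp}. Therefore
$$\Delta_n=O\Big(\frac{\sqrt d}{K}\cdot\frac Kd\cdot A\Big)=O(\sqrt\theta)\to0,$$
and Theorem \ref{thm:general} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AaronsonDenker2001}
Jon Aaronson and Manfred Denker.
\newblock Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps.
\newblock {\em Stoch. Dyn.}, 1(2):193--237, 2001.

\bibitem{BardetEtAl2008}
Jean-Marc Bardet, Paul Doukhan, Gabriel Lang, and Nicolas Ragache.
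\newblock Dependent Lindeberg central limit theorem and some applications.
\newblock {\em ESAIM Probab. Stat.}, 12:154--172, 2008.

\bibitem{ConzeRaugi2007}
Jean-Pierre Conze and Albert Raugi.
\newblock Limit theorems for sequential expanding dynamical systems on $[0,1]$.
\newblock {\em Contemp. Math.}, 430:89--121, 2007.

\bibitem{DSZ}
Manfred Denker, Samuel Senti, and Xuan Zhang.
\newblock The Lindeberg theorem for Gibbs-Markov dynamics.
\newblock {\em Nonlinearity}, 30, 2017. Numbering as in arXiv:1603.08165.

\bibitem{DSZperiodic}
Manfred Denker, Samuel Senti, and Xuan Zhang.
\newblock Fluctuations of ergodic sums on periodic orbits under specification.
\newblock arXiv:1805.01973.

\bibitem{IbragimovLinnik1971}
I.~A. Ibragimov and Yu.~V. Linnik.
\newblock {\em Independent and stationary sequences of random variables}.
\newblock Wolters-Noordhoff, Groningen, 1971.

\bibitem{LeppanenStenlund2020}
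Juho Lepp\"anen and Mikko Stenlund.
\newblock Sunklodas' approach to normal approximation for time-dependent dynamical systems.
\newblock arXiv:1906.03217.

\bibitem{Lindeberg1922}
J.~W. Lindeberg.
\newblock Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
\newblock {\em Math. Z.}, 15(1):211--225, 1922.

\bibitem{Neumann2013}
Michael~H. Neumann.
\newblock A central limit theorem for triangular arrays of weakly dependent random variables, with applications in statistics.
\newblock {\em ESAIM Probab. Stat.}, 17:120--134, 2013.

\bibitem{Newman1980}
C.~M. Newman.
\newblock Normal fluctuations and the FKG inequalities.
\newblock {\em Comm. Math. Phys.}, 74(2):119--128, 1980.

\bibitem{Pollicott1986}
Mark Pollicott.
\newblock Meromorphic extensions of generalised zeta functions.
\newblock {\em Invent. Math.}, 85:147--164, 1986.

\bibitem{RousseauEgele1983}
J.~Rousseau-Egele.
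\newblock Un th\'eor\`eme de la limite locale pour une classe de transformations dilatantes et monotones par morceaux.
\newblock {\em Ann. Probab.}, 11(3):772--788, 1983.

\bibitem{ThompsonWang2021}
Daniel~J. Thompson and Tianyu Wang.
\newblock Fluctuations of time averages around closed geodesics in non-positive curvature.
\newblock arXiv:2008.08537.

\bibitem{Utev1990}
S.~A. Utev.
\newblock On the central limit theorem for $\varphi$-mixing arrays of random variables.
\newblock {\em Theory Probab. Appl.}, 35(1):131--139, 1990.

\end{thebibliography}
\end{document}
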